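\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{defi*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\tight}{\mathrm{tight}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ot}{\mathrm{ot}}

\title[Quantitative tightness: a short proof]{Quantitative tightness around a Reeb orbit:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

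\begin{abstract}
Agrachev, Baranzini, Bellini and Rizzi bounded the radius of the largest tight sub-Riemannian tube around a Reeb orbit, from both sides, by the first singular radii of its contact Jacobi curves. We give a short proof of their theorem. In a frame that rotates fast enough around the orbit, an explicit radial rescaling sends any compact set lying before the first singular radius into the standard contact space. The only result of contact topology that we use is Bennequin's theorem. We also give direct proofs of their estimates under Schwarzian derivative bounds and under canonical curvature bounds, the latter with a larger radius.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A contact structure on a $3$-manifold is \emph{tight} when it contains no overtwisted disk (Definition \ref{def:ot}). By the theorems of Darboux and Bennequin \cite{Ben}, small open sets are always tight, and in the presence of a metric one may ask how small they have to be. Etnyre, Komendarczyk and Massot gave answers for Riemannian metrics \cite{EKM12,EKM16}. Agrachev, Baranzini, Bellini and Rizzi \cite{ABBR} then obtained sharp estimates for sub-Riemannian tubes around Reeb orbits. The purpose of this note is to give a simpler proof of their main theorem.

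We first recall the setting of \cite{ABBR}. Throughout, $(M,\omega,g)$ is a complete three-dimensional contact sub-Riemannian manifold. Thus $g$ is a metric on the contact distribution $\xi=\ker\omega$, the form $\omega$ is scaled so that $d\omega|_\xi$ is the area form of $g$, and the length distance defined by curves tangent to $\xi$ is complete. We write $f_0$ for the Reeb field and $\pi:T^*M\to M$ for the projection. The geodesic flow $e^{t\vec H}$ is the Hamiltonian flow of
\[
H(\lambda):=\tfrac12\big\|\lambda|_\xi\big\|_g^2,\qquad \lambda\in T^*M.
\]
By completeness it is defined for all times.

\subsection{Tightness radius from a Reeb orbit}

Fix an embedded piece of Reeb orbit $\Gamma$, that is, an embedded open interval or circle tangent to $f_0$. The covectors based on $\Gamma$ that annihilate $f_0$ form a plane bundle $A\Gamma$, with Euclidean norm $\sqrt{2H}$. Let $A^{<r}\Gamma$ and $A^1\Gamma$ consist of those of norm less than $r$ and of norm one, respectively, and set
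\[
E:A\Gamma\to M,\qquad E(\lambda):=\pi\circ e^{\vec H}(\lambda).
\]
The \emph{injectivity radius} $r_\inj(\Gamma)$ is the supremum of the radii $r$ for which $E$ embeds $A^{<r}\Gamma$.

\begin{defi*}[Tightness radius]
When $r_\inj(\Gamma)>0$, we denote by $r_\tight(\Gamma)$ the supremum of the radii $r\in(0,r_\inj(\Gamma))$ for which $\ker E^*\omega$ is tight on $A^{<r}\Gamma$, with $\sup\emptyset=0$.
\end{defi*}

\subsection{Contact Jacobi curves}

The following object records how the contact planes turn along a geodesic leaving $\Gamma$.

\begin{defi*}[Contact Jacobi curve]
For $r\geq0$, let $\omega_r$ be the pull-back of $\omega$ by the map $\pi\circ e^{r\vec H}:A^1\Gamma\to M$. The \emph{contact Jacobi curve} of $\lambda\in A^1\Gamma$ and its \emph{first singular radius} are
\[
\Omega_\lambda(r):=\big[\omega_r|_\lambda\big]\in P(T^*_\lambda A^1\Gamma)\simeq\mathbb{RP}^1,
\qquad
r_o(\lambda):=\inf\{r>0\mid \Omega_\lambda(r)=\Omega_\lambda(0)\}.
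\]
\end{defi*}

The covector $\omega_r|_\lambda$ is non-zero for $r<r_\inj(\Gamma)$, by Lemma \ref{lem:form}. Only these radii matter, since the statements below depend on $r_o$ only through $\min\{r_o,r_\inj(\Gamma)\}$. For larger radii see Remark \ref{rmk:global}.

The main theorem is the following.

\begin{theoremintro}[{Geometric estimates, \cite[Thm.\ A]{ABBR}}]\label{thm:A}
Suppose that $r_\inj(\Gamma)>0$, and let $r_o^-(\Gamma)$ and $r_o^+(\Gamma)$ be the infimum and the supremum of $r_o$ over $A^1\Gamma$. Then
\begin{equation}\label{eq:A}
\min\{r_\inj(\Gamma),r_o^-(\Gamma)\}\leq r_\tight(\Gamma)\leq\min\{r_\inj(\Gamma),r_o^+(\Gamma)\}.
\end{equation}
When $r_o^+(\Gamma)<r_\inj(\Gamma)$, the structure $\xi$ is overtwisted, and every $q\in\Gamma$ is the centre of the overtwisted disk
\[
D_q:=\{E(r\lambda)\mid \lambda\in A^1_q\Gamma,\ 0\leq r\leq r_o(\lambda)\}.
\]
\end{theoremintro}

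The idea of the proof is as follows. In cylindrical coordinates on $A\Gamma$ one has $E^*\omega=a\,dz+b\,d\theta$. Hence, for any constant $n$,
\begin{equation}\label{eq:key}
E^*\omega=(a+nb)\,dz+b\,d(\theta-nz).
\end{equation}
Now $a=1$ on the axis, and $b>0$ between the axis and the first singular radius. On a compact part of this region we therefore have $a+nb>0$ for large $n$. Dividing \eqref{eq:key} by this function leaves the standard contact form, written with angle $\theta-nz$ and radius $\sqrt{2b/(a+nb)}$.

\subsection{Tightness radius estimates}

Theorem \ref{thm:A} turns lower bounds for $r_o$ into lower bounds for $r_\tight(\Gamma)$. Two such results appear in \cite{ABBR}, and we prove them as well. The first involves the Schwarzian derivative $\mathcal S$, recalled in Section \ref{sec:schwarz}.

\begin{theoremintro}[{Schwarzian derivative bounds, \cite[Thm.\ B]{ABBR}}]\label{thm:B}
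Suppose that $r_\inj(\Gamma)>0$, and that $k_1,k_2\in\R$ satisfy
\begin{equation}\label{eq:B}
\tfrac12\mathcal S(\Omega_\lambda)(r)\leq-\frac{3}{4r^2}+k_1r+k_2r^2,
\qquad \forall\,r\in(0,r_\inj(\Gamma)),\quad\forall\,\lambda\in A^1\Gamma.
\end{equation}
Then $r_\tight(\Gamma)\geq\min\{r_*,r_\inj(\Gamma)\}$, where
\[
r_*:=\begin{cases}
\dfrac{\sqrt{k_1^2+8\pi k_2^{3/2}}-k_1}{2k_2} & k_1>0,\ k_2>0,\\[2mm]
\sqrt{2\pi}\,k_2^{-1/4} & k_1\leq0,\ k_2>0,\\[1mm]
\big(\tfrac32 j_{2/3}\big)^{2/3}k_1^{-1/3} & k_1>0,\ k_2\leq0,\\[1mm]
+\infty & k_1\leq0,\ k_2\leq0.
\end{cases}
\]
Here $j_{2/3}$ denotes the smallest positive zero of the Bessel function $J_{2/3}$.
\end{theoremintro}

The second involves the canonical curvatures $R_a^\lambda,R_c^\lambda$, recalled in Section \ref{sec:curv}.

\begin{theoremintro}[Canonical curvature bounds]\label{thm:C}
Suppose that $r_\inj(\Gamma)>0$, and that $|R_a^\lambda|\leq A$ and $|R_c^\lambda|\leq C$ on $[0,r_\inj(\Gamma))$ for every $\lambda\in A^1\Gamma$. Then
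\[
r_\tight(\Gamma)\geq\min\{T(A,C),r_\inj(\Gamma)\},\qquad
T(A,C):=\sup\{t>0\mid 20At^2+Ct^4<60\}.
\]
Moreover, for $A,C\geq1$ one has
\begin{equation}\label{eq:tau}
T(A,C)>\tau(A,C):=\int_0^\infty\frac{du}{Au^2+Cu+1}.
\end{equation}
\end{theoremintro}

This contains \cite[Thm.\ C]{ABBR}, which gives the radius $\tau(A,C)$ under the stronger assumptions $\sqrt{1+(R_a^\lambda)^2}\leq A$ and $\sqrt{1+(R_c^\lambda)^2}\leq C$. We do not revisit the results of \cite{ABBR} on K-contact manifolds.

\subsection{Comparison with the state of the art}

The principle that a solid torus is tight if its contact planes make less than half a turn is already found in \cite[Lemma 5.4]{EKM16}. There it is expressed through the asymptotic directions of the characteristic foliations of concentric tori. We do not use that lemma.

In \cite{ABBR} the lower bound in \eqref{eq:A} is reached in three stages.
\begin{enumerate}
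\item A class of radial models is studied, and the cylinder of radius $\sqrt{2\pi}$ in the standard overtwisted structure is shown to be tight. This is done by rescaling the contact form and using the flow of the new Reeb field to reduce to Bennequin's theorem \cite[Sec.\ 4.1]{ABBR}.
\item The tube is embedded in the standard overtwisted structure by means of an angle function. This bounds $r_\tight(\Gamma)$ in terms of the distance from $\Gamma$ to a singular locus \cite[Sec.\ 4.2]{ABBR}.
\item That distance is identified with $r_o^-(\Gamma)$, using the sub-Riemannian tubular neighbourhood theorem \cite[Sec.\ 5.4]{ABBR}.
\end{enumerate}
Identity \eqref{eq:key} replaces all three. It leads directly to the standard structure, with no intermediate model, no flow to integrate and no distance function. Bennequin's theorem cannot be dispensed with, being the case of Theorem \ref{thm:A} in which $M$ is the Heisenberg group.

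For Theorem \ref{thm:B}, the proof in \cite{ABBR} expands $\mathcal S(\Omega_\lambda)$ at $r=0$ by computing three Lie derivatives along $\vec H$. It then applies B\^ocher's theorem on singular equations and a singular Sturm--Picone theorem \cite[Secs.\ 5.1, 5.2, App.\ A]{ABBR}. Here the relevant solution is given by the formula \eqref{eq:u}, and one Wronskian suffices. For Theorem \ref{thm:C}, a scalar integral inequality takes the place of a vector Riccati inequality.

Several ingredients are borrowed. When $E^*\omega$ is already the standard form, our map \eqref{eq:Phi} is, up to conventions, the twist map of Eliashberg, Kim and Polterovich \cite[Prop.\ 1.24, Ex.\ 2.2]{EKP}. What we add is the observation that this twist applies to $E^*\omega$ as it stands, and that its domains exhaust the region before the first singular radius. From \cite{ABBR} we take the cylindrical expression of $E^*\omega$ with its monotone twisting, the passage to a covering, the choice of the disks $D_q$, the comparison functions of Section \ref{sec:schwarz} and equation \eqref{eq:fourth}. All of these are derived again below, and no result of \cite{ABBR} or \cite{EKP} is assumed.

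\subsection{Structure of the paper}

Section \ref{sec:prelim} lists the background. Section \ref{sec:coords} writes the contact form in coordinates, and Section \ref{sec:tight} proves Theorem \ref{thm:A}. Theorems \ref{thm:B} and \ref{thm:C} are deduced in Section \ref{sec:comparison}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Three-dimensional contact manifolds}

We write points of $\R^3=\C\times\R$ as $(w,z)$, with $w=x+iy=re^{i\theta}$. The standard contact form and the standard overtwisted form are
\[
\omega_\st:=dz+\frac{r^2}{2}\,d\theta,\qquad
\omega_\ot:=\cos\Big(\frac{r^2}{2}\Big)dz+\sin\Big(\frac{r^2}{2}\Big)d\theta.
\]
As in \cite{ABBR}, overtwisted disks are modelled on the characteristic foliation that $\omega_\ot$ induces on $\{z=0,\ r\leq\sqrt{2\pi}\}$. After a dilation the definition reads as follows.

\begin{defi}\label{def:ot}
An embedded closed disk $D$ in $(M,\xi)$ is \emph{overtwisted} if some diffeomorphism from $D$ to the closed unit disk sends $\xi\cap TD$ to the radial line where $0<r<1$, and to the whole tangent plane where $r=0$ or $r=1$.
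\end{defi}

\begin{theorem}[Bennequin \cite{Ben}]\label{thm:ben}
There is no overtwisted disk in $(\R^3,\ker\omega_\st)$.
\end{theorem}

\subsection{Contact sub-Riemannian geometry}

We need two elementary properties of the geodesic flow. Since $H$ is quadratic on fibres,
\begin{equation}\label{eq:hom}
E(r\lambda)=\pi\circ e^{r\vec H}(\lambda),\qquad \forall\,\lambda\in A\Gamma,\quad\forall\,r\geq0.
\end{equation}
Moreover $\pi_*\vec H|_\lambda=\langle\lambda,f_1\rangle f_1+\langle\lambda,f_2\rangle f_2$ for a local orthonormal frame $f_1,f_2$ of $\xi$. Hence the curves $r\mapsto E(r\lambda)$ are tangent to $\xi$.

\section{Exponential coordinates}\label{sec:coords}

From now on $\rho:=r_\inj(\Gamma)\in(0,+\infty]$. The map $E$ embeds $A^{<\rho}\Gamma$, so $\alpha:=E^*\omega$ is a contact form there.

Parametrize $\Gamma$ by the Reeb time $z\in I$, where $I$ is an interval or a circle. The Euclidean plane bundle $A\Gamma\simeq\xi^*|_\Gamma$ is oriented by $d\omega$ and has a one-dimensional base, so it has a global orthonormal frame. This identifies $A\Gamma$ with $\C\times I$, in such a way that $\sqrt{2H}=|w|=r$. We call $\{w=0\}$ the \emph{axis}. A covector $\lambda\in A^1\Gamma$ is a pair $(\theta,z)$, and the points $r\lambda$, $r\geq0$, form its \emph{ray}.

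\begin{lemma}\label{lem:form}
After replacing $y$ by $-y$ if necessary, there are smooth functions $a,h,V$ on $A^{<\rho}\Gamma$, with $V>0$, such that
\begin{equation}\label{eq:form}
\alpha=a\,dz+b\,d\theta,\qquad b:=\frac{r^2}{2}\,h,\qquad a\,\partial_rb-b\,\partial_ra=rV.
\end{equation}
On the axis $a=1$ and $h>0$. For $0<r<\rho$, one has $\Omega_\lambda(r)=\Omega_\lambda(0)$ if and only if $h(r\lambda)=0$.
\end{lemma}

\begin{proof}
Write $\alpha=P\,dx+Q\,dy+a\,dz$. The rays are tangent to $\ker\alpha$, so $xP+yQ=0$. Then $Q$ vanishes on $\{x=0\}$, whence $Q=xh/2$ with $h$ smooth, and $P=-yh/2$. This is the first formula. On the axis $a=\omega(f_0)=1$.

Define $V$ by $\alpha\wedge d\alpha=V\,dx\wedge dy\wedge dz$. It never vanishes, so a reflection of $y$, if needed, makes it positive. The last formula in \eqref{eq:form} follows from
\[
\alpha\wedge d\alpha=(a\,\partial_rb-b\,\partial_ra)\,dr\wedge d\theta\wedge dz.
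\]
Dividing that formula by $r$ and letting $r\to0$ gives $h=V>0$ on the axis.

Finally, \eqref{eq:hom} gives $\omega_r|_\lambda=a(r\lambda)\,dz+b(r\lambda)\,d\theta$. This covector equals $dz$ for $r=0$. For $0<r<\rho$ it is non-zero, and it is a multiple of $dz$ exactly when $h(r\lambda)=0$.
\end{proof}

By the lemma, the region before the first singular radius is
\begin{align*}
U&:=\big\{r\lambda\mid\lambda\in A^1\Gamma,\ 0\leq r<\min\{\rho,r_o(\lambda)\}\big\}\\
&\phantom{:}=\big\{(w,z)\in A^{<\rho}\Gamma\mid h(tw,z)>0\text{ for all }t\in[0,1]\big\}.
\end{align*}
It is open, because $[0,1]$ is compact. On $U$ minus the axis, \eqref{eq:form} gives
\begin{equation}\label{eq:mono}
b>0,\qquad \partial_r\Big(\frac ab\Big)=-\frac{rV}{b^2}<0.
\end{equation}

\section{The tightness radius from a Reeb orbit}\label{sec:tight}

\subsection{Tightness before the first singular radius}

\begin{prop}\label{prop:tight}
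The contact manifold $(U,\ker\alpha)$ is tight.
\end{prop}

\begin{proof}
An overtwisted disk lifts to any covering. So, if $I$ is a circle, we may replace it by $\R$ and regard $a$ and $h$ as periodic in $z$.

Let $D\subset U$ be an embedded closed disk. The open sets $U_n:=U\cap\{a+nb>0\}$, $n=1,2,\dots$, increase with $n$ and cover $U$, because $(a,b)=(1,0)$ on the axis and $b>0$ elsewhere. Fix $n$ with $D\subset U_n$, and consider the smooth map
\begin{equation}\label{eq:Phi}
\Phi:U_n\to\C\times\R,\qquad \Phi(w,z):=\bigg(\sqrt{\frac{h}{a+nb}}\;e^{-inz}\,w,\ z\bigg).
\end{equation}
Off the axis, the image point has cylindrical coordinates $(\tilde r,\tilde\theta,z)$ with
\[
\frac{\tilde r^2}{2}=\frac{b}{a+nb}=\frac{1}{n+a/b},\qquad \tilde\theta=\theta-nz.
\]
Thus \eqref{eq:key} says that $\Phi^*\omega_\st=\alpha/(a+nb)$, and by continuity this holds on the axis too. In particular $\Phi^*(\omega_\st\wedge d\omega_\st)$ never vanishes, so $\Phi$ is a local diffeomorphism.

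The map $\Phi$ is also injective. It fixes the points of the axis, and sends no other point there. Off the axis, the image point determines $z$, then $\theta$, and then $a/b$, which determines $r$ by \eqref{eq:mono}.

Hence $\Phi$ is a contact embedding of $U_n$ in $(\R^3,\ker\omega_\st)$. By Theorem \ref{thm:ben}, the disk $D$ is not overtwisted.
\end{proof}

\begin{example}
For $\alpha=\omega_\ot$ one finds $U_n=\{r^2/2<\pi-\arctan(1/n)\}$. These cylinders exhaust $\{r<\sqrt{2\pi}\}$. Without the rotation, that is for $n=0$, the map \eqref{eq:Phi} would only reach $r=\sqrt\pi$.
\end{example}

\subsection{Overtwisted disks at the first singular radius}

\begin{prop}\label{prop:disk}
If $q\in\Gamma$ and $r_o<\rho$ on $A^1_q\Gamma$, then $D_q$ is an overtwisted disk.
\end{prop}

\begin{proof}
We work in the plane $A_q\Gamma=\C$. Let $\ell(\theta)>0$ be the value of $r_o$ in the direction $\theta$, that is, the first zero of $h$ on that ray. This zero is simple, since $b=0$ in \eqref{eq:form} forces $\partial_rb\neq0$. By the implicit function theorem it continues to a smooth, locally unique zero on the nearby rays. That zero is still the first one, because $U$ is open. So $\ell$ is smooth, and $D_q$ is the image under the embedding $E$ of the smooth closed disk $\Delta:=\{r\leq\ell(\theta)\}$.

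The form $\alpha$ restricts on $\Delta$ to $\frac h2(x\,dy-y\,dx)$. This vanishes exactly at the centre and on $\partial\Delta$, and has radial kernel elsewhere. It remains to map $\Delta$ onto the unit disk by a diffeomorphism preserving each ray. Let $\varepsilon:=1/\max\ell$, and let $\chi(r)$ be smooth and non-decreasing, equal to $0$ near $r=0$ and to $1$ for $r\geq\min\ell$. The function
\[
\mu:=\varepsilon+\chi(r)\big(1/\ell(\theta)-\varepsilon\big)
\]
is positive, constant near the centre, non-decreasing in $r$, and equal to $1/\ell$ on $\partial\Delta$. Hence $w\mapsto\mu w$ is such a diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $0<r<\min\{\rho,r_o^-(\Gamma)\}$, then $A^{<r}\Gamma\subset U$ is tight by Proposition \ref{prop:tight}. This is the lower bound. The inequality $r_\tight(\Gamma)\leq\rho$ holds by definition. If $r_o^+(\Gamma)<\rho$, then every $D_q$ is an overtwisted disk by Proposition \ref{prop:disk}. It lies in $E(A^{<r}\Gamma)$ whenever $r_o^+(\Gamma)<r<\rho$, so $r_\tight(\Gamma)\leq r_o^+(\Gamma)$.
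\end{proof}

\section{Comparison theorems}\label{sec:comparison}

In this section we fix $\lambda\in A^1\Gamma$ and restrict all functions to its ray. Dots are derivatives in $r$. By Theorem \ref{thm:A}, it is enough to assume that $r_o:=r_o(\lambda)<\rho$, and to prove that $r_o\geq r_*$ for Theorem \ref{thm:B}, and that $r_o\geq T(A,C)$ for Theorem \ref{thm:C}.

\subsection{Schwarzian derivative bounds}\label{sec:schwarz}

By \eqref{eq:form}, the curve $\Omega_\lambda=[a:b]$ is an immersion on $(0,\rho)$. Its Schwarzian derivative can be computed in any affine coordinate $v$, and when $\dot v>0$ it satisfies the classical identity
\begin{equation}\label{eq:schwarz}
\mathcal S(\Omega_\lambda):=\frac{\dddot v}{\dot v}-\frac32\Big(\frac{\ddot v}{\dot v}\Big)^2=-2\,\frac{\ddot u}{u},\qquad u:=\frac{2}{\sqrt{\dot v}}.
\end{equation}
To check it, differentiate $\dot u/u=-\ddot v/(2\dot v)$.

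\begin{proof}[Proof of Theorem \ref{thm:B}]
On $(0,r_o)$ take $v=-a/b$. By \eqref{eq:mono} we have $\dot v=rV/b^2$, so that
\begin{equation}\label{eq:u}
u=r^{3/2}\,\frac{h}{\sqrt V}.
\end{equation}
The factor $h/\sqrt V$ is smooth on $[0,r_o]$. Hence $u$ is $C^1$ on this interval and positive in its interior, and $u(0)=\dot u(0)=u(r_o)=0$. By \eqref{eq:schwarz} it solves $\ddot u+pu=0$, with $p:=\frac12\mathcal S(\Omega_\lambda)$.

Choose $\bar p$ and $\bar u$ from the table below, where $s:=\max\{k_1,0\}/(2k_2)$ in the first row.
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{l|l|l}
 & \bar p(r) & \bar u(r)\\ \hline
k_2>0 & -\frac34(r+s)^{-2}+k_2(r+s)^2 & (r+s)^{-1/2}\sin\big(\frac12\sqrt{k_2}\,(r^2+2sr)\big)\\
k_2\leq0<k_1 & -\frac34r^{-2}+k_1r & r^{1/2}J_{2/3}\big(\frac23\sqrt{k_1}\,r^{3/2}\big)\\
k_1,k_2\leq0 & -\frac34r^{-2} & r^{3/2}
\end{array}
\]
In each row $p\leq\bar p$ by \eqref{eq:B}. Differentiation, together with Bessel's equation in the second row, gives $\ddot{\bar u}+\bar p\bar u=0$. The function $\bar u$ is positive on $(0,r_*)$. It is also $C^1$ up to $r=0$, being either smooth there or $r^{3/2}$ times a smooth function.

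Suppose that $r_o<r_*$. The Wronskian $W:=\dot u\bar u-u\dot{\bar u}$ vanishes at $0$, and $\dot W=(\bar p-p)u\bar u\geq0$ on $(0,r_o)$. So $W\geq0$, and the positive function $u/\bar u$ is non-decreasing on $(0,r_o)$. But it tends to $0$ at $r_o$, a contradiction.
\end{proof}

\subsection{Canonical curvature bounds}\label{sec:curv}

The canonical curvatures are defined through the canonical frame of Zelenko and Li \cite{ZL}, computed in dimension three in \cite{AL} and \cite[Sec.\ 7.5]{ABR}. We recall the part of this construction that we need. Let $\sigma$ be the symplectic form of $T^*M$, and let $Z$ be the vector field with $\sigma(Z,\cdot)=\pi^*\omega$. The frame contains four smooth curves $E_a,E_c,F_a,F_c$ in $T_\lambda(T^*M)$, whose subscripts are only labels. At each $r$ they satisfy $\sigma(E_i,E_j)=0$, $\sigma(E_i,F_j)=\delta_{ij}$ and
\[
\dot E_c=E_a,\qquad \dot E_a=-F_a,\qquad \dot F_a=R_a^\lambda E_a-F_c,\qquad \dot F_c=R_c^\lambda E_c.
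\]
These equations define $R_a^\lambda$ and $R_c^\lambda$. Up to signs, $E_c(r)=e^{-r\vec H}_*Z$ and $E_a(0)=\partial_\theta$.

Set $\beta(r):=\sigma(E_c(r),E_a(0))$. Since the geodesic flow preserves $\sigma$, we have $\beta(r)=\pm\omega_r(\partial_\theta)$, which is $\pm b(r\lambda)$ for $r<\rho$. Pairing the four equations with $E_a(0)$ gives
\begin{equation}\label{eq:fourth}
\frac{d}{dr}\big(\dddot\beta+R_a^\lambda\dot\beta\big)=R_c^\lambda\beta,\qquad
\big(\beta,\dot\beta,\ddot\beta,\dddot\beta\big)(0)=(0,0,1,0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Integrating \eqref{eq:fourth} three times, we obtain
\[
\dot\beta(r)-r=-\int_0^r(r-t)\,R_a^\lambda(t)\dot\beta(t)\,dt+\frac12\int_0^r(r-t)^2R_c^\lambda(t)\beta(t)\,dt.
\]
Let $m$ be the supremum of $|\dot\beta(r)/r-1|$ over $(0,r_o]$, which is finite since $\dot\beta(0)=0$. Inserting $|\dot\beta(t)|\leq(1+m)t$ and $|\beta(t)|\leq(1+m)t^2/2$ in the integrals yields
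\[
m\leq(1+m)\Big(\frac{Ar_o^2}{6}+\frac{Cr_o^4}{120}\Big).
\]
Since $\beta(0)=\beta(r_o)=0$, the derivative $\dot\beta$ has a zero in $(0,r_o)$, so $m\geq1$. The last bracket is therefore at least $1/2$, which means that $r_o\geq T(A,C)$.

To prove \eqref{eq:tau}, let $A,C\geq1$ and $\tau=\tau(A,C)$. The denominator in \eqref{eq:tau} is at least $Au^2+1$, so $\tau^2\leq A\tau^2\leq\pi^2/4$. It is also at least $2\sqrt{Cu}$ and at least $2\sqrt{Cu^3}$. Using the first bound on $(0,1)$ and the second on $(1,\infty)$ gives $C\tau^2\leq4$. Hence $20A\tau^2+C\tau^4\leq5\pi^2+\pi^2<60$.
\end{proof}

\begin{remark}\label{rmk:global}
Equation \eqref{eq:fourth} holds for every $\lambda\in A^1\Gamma$ and all $r\geq0$. As a non-trivial solution of a linear fourth-order equation, $\beta$ has only zeros of order at most three, and so does $r\mapsto\omega_r|_\lambda$. Dividing by the appropriate power of $r-\bar r$ near a zero $\bar r$ shows that $\Omega_\lambda$ extends smoothly to $[0,+\infty)$. This recovers the fact, proved in \cite[Sec.\ 5.2]{ABBR}, that contact Jacobi curves are defined beyond the injectivity radius.
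\end{remark}

\begin{thebibliography}{EKM16}

\bibitem[ABBR]{ABBR}
A.~A. Agrachev, S.~Baranzini, E.~Bellini and L.~Rizzi,
\emph{Quantitative tightness for three-dimensional contact manifolds: a sub-Riemannian approach},
Nonlinearity \textbf{38} (2025), no.~11; arXiv:2407.00770.

\bibitem[ABR]{ABR}
A.~Agrachev, D.~Barilari and L.~Rizzi,
\emph{Curvature: a variational approach},
Mem. Amer. Math. Soc. \textbf{256} (2018), no.~1225; arXiv:1306.5318.

\bibitem[AL]{AL}
A.~Agrachev and P.~W.~Y. Lee,
\emph{Generalized Ricci curvature bounds for three dimensional contact subriemannian manifolds},
Math. Ann. \textbf{360} (2014), 209--253.

\bibitem[Ben]{Ben}
D.~Bennequin,
\emph{Entrelacements et \'equations de Pfaff},
Ast\'erisque \textbf{107--108} (1983), 87--161.

\bibitem[EKP]{EKP}
Y.~Eliashberg, S.~S. Kim and L.~Polterovich,
\emph{Geometry of contact transformations and domains: orderability versus squeezing},
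Geom. Topol. \textbf{10} (2006), 1635--1747.

\bibitem[EKM12]{EKM12}
J.~B. Etnyre, R.~Komendarczyk and P.~Massot,
\emph{Tightness in contact metric $3$-manifolds},
Invent. Math. \textbf{188} (2012), 621--657.

\bibitem[EKM16]{EKM16}
J.~B. Etnyre, R.~Komendarczyk and P.~Massot,
\emph{Quantitative Darboux theorems in contact geometry},
Trans. Amer. Math. Soc. \textbf{368} (2016), 7845--7881; numbering as in arXiv:1206.1218.

\bibitem[ZL]{ZL}
I.~Zelenko and C.~Li,
\emph{Differential geometry of curves in Lagrange Grassmannians with given Young diagram},
Differential Geom. Appl. \textbf{27} (2009), 723--742.

\end{thebibliography}

\end{document}
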